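\documentclass[amsmath,amssymb,aps,prd,floatfix]{revtex4-2}
\usepackage{bm,slashed,hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Two gluon fusion into a neutral pseudoscalar meson in a magnetic field of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fusion of two gluons into a $\pi^0$, $\eta$ or $\eta'$ through a constituent quark loop in a uniform magnetic field, for arbitrary gluon momenta and helicities. A recent first-order calculation found that the field may raise the low-energy pion rate by several orders of magnitude. Charge conjugation, however, forbids a first-order term. We obtain the actual field dependence in closed form in three regimes: weak field at any energy, low energy at any field, and infinite field below the quark pair threshold. We also prove two inequalities that hold to all orders in the field. One bounds the change of every helicity amplitude below the threshold. The other states that, for a meson moving along the field, the form factor of a quark of mass $M$ grows monotonically with the field, by a total factor $\tan\vartheta/\vartheta$, where $\sin\vartheta=\sqrt{s}/2M$. With the parameters of the earlier calculation, the leading correction to the low-energy pion rate is below one percent. At fixed quark masses and couplings, no field can raise the rate for an on-shell pion moving along it by more than a factor $2.4$.
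\end{abstract}

\maketitle

\section{Introduction}

The first instants of a non-central heavy ion collision combine a large gluon density with a magnetic field of order $m_\pi^2/e$ or more~\cite{KMW,Skokov,Review}. Gluons and neutral mesons feel this field through virtual quarks, so it can modify the processes in which gluons turn into colorless particles. The best studied example is photon production by gluon fusion, which exists only in the presence of the field (see Ref.~\cite{Ayala} and references therein).

Fusion into a neutral pseudoscalar meson occurs already in the vacuum. For the pion it is suppressed, because the $u$ and $d$ contributions cancel up to isospin breaking~\cite{GTW}. A magnetic field distinguishes the two flavors and could lift this cancellation. Braghin and Mu\~noz~\cite{BM} recently examined this possibility in a constituent quark model~\cite{Weinberg}. They kept the term linear in the field for two kinematical configurations. They reported a pion rate enhanced by several orders of magnitude at small invariant mass $\sqrt s$, with nearly unchanged $\eta$ and $\eta'$ rates.

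Apart from a color factor, the same loop governs the two-photon decays of pions and axions. Haack and Schmidt~\cite{HS} wrote it as a three-fold integral for any constant field, and specialized it to a massless axion in a crossed field. The crossed-field vertex, and the strong catalysis it produces for ultrarelativistic axions, are due to Mikheev, Parkhomenko and Vassilevskaya~\cite{MV,MPV}. Coppola, Gomez Dumm and Scoccola~\cite{CGS} treated a pion at rest. They evaluated the resulting integral numerically and showed that its soft limit does not depend on the field. Corian\`o and Torcellini~\cite{CT} considered an axion at rest emitting along the field, and a boosted ultralight axion, including low-energy and strong-field limits. The pion decay has also been studied in chiral effective theory~\cite{BK,AT}.

In this work we keep the model of Ref.~\cite{BM} and remove its restrictions on the field and on the kinematics. The linear term vanishes, by Furry's theorem~\cite{Furry}. The integral representation from which we start is a helicity projection of that in Ref.~\cite{HS}, and we derive it again only to be self-contained. The results that are new, to our knowledge, are the closed forms for general kinematics, Eqs.~\eqref{weak}, \eqref{low} and \eqref{strong}, and the inequalities \eqref{mono} and \eqref{bound}. The inequalities exclude the large enhancement without any expansion in the field.

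Section~\ref{sec:diagrams} presents the amplitudes, their bounds and the meson rates. Section~\ref{sec:numbers} evaluates them for the parameters of Ref.~\cite{BM}, and Section~\ref{sec:end} concludes. Appendices~\ref{app:kin} and \ref{app:loop} contain the kinematics and the quark loop, Appendix~\ref{app:int} the integrals, and Appendix~\ref{app:ineq} the proofs of the inequalities.

\section{Gluon fusion diagrams}
\label{sec:diagrams}

A quark of mass $M$ and electric charge $q$ couples to gluons with strength $g$, and to the meson field $\phi$ through $G_{ps}\,\phi\,\bar\psi i\gamma_5\psi$. At leading order, two on-shell gluons with momenta $P_{1,2}$, colors $a,a'$ and helicities $\lambda_{1,2}$ fuse through the two orientations of a quark triangle. Up to a phase, their sum is
\begin{equation}
T_{\lambda_1\lambda_2}=\delta^{aa'}\,\frac{g^2G_{ps}\,s}{16\pi^2M}\,F_{\lambda_1\lambda_2},
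\qquad s=(P_1+P_2)^2>0 .
\label{T}
\end{equation}
Until the flavors are summed in Sec.~\ref{sec:rates}, all momenta are measured in units of $M$.

\subsection{Gluon fusion in the vacuum}

Without a field, $F_{+-}=F_{-+}=0$ and $F_{++}=F_{--}=F_0$, where $F_0$ is the familiar triangle function. We shall need it together with a second function,
\begin{equation}
F_0(s)=\frac{\vartheta^2}{\sin^2\vartheta},\qquad
H(s)=\int_0^1\frac{dx}{1-x(1-x)s}=\frac{\vartheta}{\sin\vartheta\cos\vartheta},\qquad
s=4\sin^2\vartheta .
\label{F0}
\end{equation}
For $s>4$ one has $\vartheta=\pi/2+i\,\mathrm{arccosh}(\sqrt s/2)$.

\subsection{Gluon fusion in a uniform magnetic field}

Let the field $B$ point along the third axis, and set $b=qB/M^2$. We denote by $\bm k_j$ the momentum of gluon $j$ across the field, by $k_j$ its modulus, and write $u\wedge u'=u_xu'_y-u_yu'_x$. The following combinations will be used:
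\begin{equation}
p_\perp=|\bm k_1+\bm k_2|,\quad m_\perp^2=s+p_\perp^2,\quad
Q=k_1^2+k_2^2,\quad C=\bm k_1\cdot\bm k_2,\quad \kappa=\bm k_1\wedge\bm k_2 ,
\end{equation}
\begin{equation}
\rho=\rho_B+i\rho_E=\frac2s\left(E_2P_1^z-E_1P_2^z-i\kappa\right),\qquad
\nu=\frac{1-\rho^2}{4},\qquad \alpha_j=P_j\wedge\epsilon .
\label{rho}
\end{equation}
Here $\epsilon$ is the positive-helicity polarization of gluon 1, chosen orthogonal to both momenta. A bar denotes complex conjugation. Up to a common phase, the $\alpha_j$ are fixed by $|\alpha_j|^2=k_j^2/2$ and $\alpha_1\bar\alpha_2=-s\nu/2$. In the rest frame of the pair, $B\rho_B$ and $B\rho_E$ are, up to signs, the magnetic and electric fields along the collision axis.

Let $t$ be the total proper time of the loop~\cite{Schwinger} and $z=bt$. A fraction $x_j$ of this time is spent between the meson and gluon $j$, and a fraction $x_0=1-x_1-x_2$ between the gluons. For each arc $a=0,1,2$ we define $v_a=1-2x_a$, $W_a=x_a(1-x_a)$ and
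\begin{equation}
\mu_a=\frac{z\cosh zv_a}{\sinh z},\qquad
S_a=\frac{\sinh zv_a}{\sinh z},\qquad d_a=S_a-v_a,\qquad
\delta_a=\frac{\cosh z-\cosh zv_a}{2z\sinh z}-W_a .
\label{arc}
\end{equation}
As shown in Appendix~\ref{app:loop}, the form factors to all orders in $b$ are
\begin{equation}
F_{\lambda_1\lambda_2}=\int_0^\infty dt\,e^{-t}\av{N_{\lambda_1\lambda_2}e^{\Phi}},\qquad
\av{f}\equiv\int_0^1dx_1\int_0^{1-x_1}dx_2\,\big[f(z)+f(-z)\big].
\label{master}
\end{equation}
The exponent is
\begin{equation}
\Phi=t\left[x_1x_2s-\delta_1k_1^2-\delta_2k_2^2+(\delta_0-\delta_1-\delta_2)C\right]+i\Theta,\qquad
\Theta=-\frac{t\kappa}{2z}\sum_ad_a=\frac{2t\kappa}{z\sinh z}\prod_a\sinh zx_a ,
\label{Phi}
\end{equation}
and the numerators are
\begin{align}
N_{++}={}&\mu_0+z\rho S_0+\nu\left[\mu_1+\mu_2-2\mu_0-z\bar\rho(d_1+d_2)\right]\nonumber\\
&+\frac{k_2^2}{s}\left[\mu_0-\mu_1+z\rho(d_0+d_1)\right]
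+\frac{k_1^2}{s}\left[\mu_0-\mu_2+z\rho(d_0+d_2)\right],\label{Npp}\\
N_{+-}={}&-\frac2s\Big\{\alpha_1\alpha_2\left[\mu_2-\mu_1+z(\bar\rho d_1+\rho d_2)\right]
+\alpha_2^2\left[\mu_0-\mu_1+z\rho(d_0+d_1)\right]\nonumber\\
&\qquad-\alpha_1^2\left[\mu_0-\mu_2-z\bar\rho(d_0+d_2)\right]\Big\}.\label{Npm}
\end{align}
By parity, $F_{--}$ and $F_{-+}$ follow by conjugating $\rho$, $\nu$ and $\alpha_j$ and reversing $\kappa$. The integral converges absolutely, for every $b$, below the pair threshold $m_\perp=2$.

The two terms in $\av{f}$ are the two orientations of the triangle. Therefore
\begin{equation}
F_{\lambda_1\lambda_2}(-b)=F_{\lambda_1\lambda_2}(b).
\label{even}
\end{equation}
Each orientation of $F_{++}$ does contain a linear term, equal to $\pm b\rho/6$ at low energy, but the two cancel. The cancellation holds at zero density to all orders in $g$. Indeed, the meson and a color-singlet gluon pair are even under charge conjugation, whereas $B$ is odd.

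\subsection{Weak field, arbitrary energy}

The leading effect is thus quadratic in the field. It is generated by a single elementary function and the operator $\D$,
\begin{equation}
\Omega(s)=\frac{1-\vartheta\cot\vartheta}{\sin^2\vartheta}-\frac13
=\sum_{n\ge1}\omega_ns^n,\qquad
\omega_n=\frac{(n!)^2}{(2n+1)!\,(2n+3)},\qquad
\D=s\frac{d}{ds}=\frac{\tan\vartheta}{2}\frac{d}{d\vartheta}.
\label{Omega}
\end{equation}
For any gluon momenta, Appendix~\ref{app:weak} gives
\begin{equation}
\begin{aligned}
F_{++}&=F_0+b^2\,\mathcal P(\D)\,\Omega+O(b^4),\\
F_{+-}&=\frac{2b^2}{s}\,(\alpha_1^2-\alpha_2^2)\,\D(\D+1)\,\Omega+O(b^4).
\end{aligned}
\label{weak}
\end{equation}
The operator $\D$ acts on $\Omega$ only, and
\begin{equation}
\mathcal P(n)=\frac{2n+1}{6}\left(2n+1-|\rho|^2\right)+in\rho_B\rho_E-\frac{n(n+1)}{2}\rho_E^2
+\frac{p_\perp^2}{6s}(n+1)(n^2+9n+2).
\label{P}
\end{equation}
All derivatives are algebraic in $H$, since
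\begin{equation}
(2\D+3)\,\Omega=H-1,\qquad (4-s)\,\D H=2-(2-s)H .
\label{rules}
\end{equation}
The field therefore opens the opposite-helicity channel, which is forbidden in the vacuum. Because $\Omega\simeq s/30$ and $s|\rho|^2\le m_\perp^2$, both corrections are of order $b^2m_\perp^2$ at low energy. Neither grows as $s\to0$.

Above the threshold the exact amplitude is singular at the Landau level thresholds. There Eq.~\eqref{weak}, with $s\to s+i0$, describes the amplitude smoothed by a quark width, in the sense stated in Appendix~\ref{app:conv}.

Case (a) of Ref.~\cite{BM}, with gluon 1 along the field, corresponds to $\rho=-1$. Their coplanar case (b) corresponds to $\rho=-2E_1P_2^z/s$. One may also average over the collision axis in the rest frame of the pair. In that frame the magnetic and electric fields are orthogonal, with moduli $Bm_\perp/\sqrt s$ and $Bp_\perp/\sqrt s$. Hence $\rho_B^2\to m_\perp^2/3s$, $\rho_E^2\to p_\perp^2/3s$ and $\rho_B\rho_E\to0$, so that
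\begin{equation}
\mathcal P_{\rm av}(n)=\frac{(2n+1)(3n+1)}{9}+\frac{p_\perp^2}{18s}\left(3n^3+27n^2+26n+4\right).
\label{Pav}
\end{equation}

\subsection{Arbitrary field, low energy}

For $m_\perp\ll1$ the field can be kept exactly. In Appendix~\ref{app:low} we obtain
\begin{equation}
\begin{aligned}
F_{++}&=1+\frac{s}{12}+\mathcal U\left[\frac s2-s\nu+Q+p_\perp^2\right]-\mathcal V\,\nu\,(s+3p_\perp^2)+\dots,\\
F_{+-}&=2\,\mathcal U\,(\alpha_1^2-\alpha_2^2)+\frac{2\mathcal V}{s}\,\alpha_1\alpha_2\,(k_1^2-k_2^2)+\dots
\end{aligned}
\label{low}
\end{equation}
The omitted terms are of fourth order in the momenta, at fixed momentum ratios, uniformly in $b$. In terms of $\xi=1/(2|b|)$ and the digamma function $\psi$,
\begin{equation}
\mathcal U=\frac16-2\xi^2\left[\ln\xi-\psi(\xi)-\frac1{2\xi}\right],\qquad
\mathcal V=\mathcal U+\frac\xi2\frac{d\,\mathcal U}{d\xi}.
\label{UV}
\end{equation}
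For weak fields $\mathcal U\simeq b^2/15$ and $\mathcal V\simeq8b^4/63$. Equation~\eqref{low} then reproduces the $n=1$ terms of Eq.~\eqref{weak}, which are derived by a different route. For strong fields both functions tend to $1/6$. The leading term of $F_{++}$ is the field-independent anomaly found in Ref.~\cite{CGS}.

\subsection{Very strong field}

For $m_\perp<2$ and $|b|\to\infty$ the form factors have finite limits (Appendix~\ref{app:strong}). They are given by the right-hand sides of Eqs.~\eqref{Npp} and \eqref{Npm} with the replacements
\begin{equation}
\mu_a\to H_a,\qquad zS_0\to0,\qquad zd_a\to-\frac{i\kappa}{2}(I-2I_a).
\label{strong}
\end{equation}
Here $H_0=H(m_\perp^2)$, $H_1=H(k_2^2)$, $H_2=H(k_1^2)$ and $I=I_0+I_1+I_2$. The $I_a$ solve the linear system
\begin{equation}
k_1^2I_1+k_2^2I_2=2(I-H_0),\qquad
k_1^2I_0+m_\perp^2I_2=2(I-H_1),\qquad
k_2^2I_0+m_\perp^2I_1=2(I-H_2).
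\label{system}
\end{equation}
Its determinant is proportional to $s^2\rho_B^2+m_\perp^2k_1^2k_2^2$ and never vanishes, so the limits are elementary functions. At low energy they agree with Eq.~\eqref{low} for $\mathcal U=\mathcal V=1/6$.

\subsection{Bounds for any field}

Consider first a meson at rest or moving along the field, $p_\perp=0$. Let $\theta$ be the angle between the gluons and the field in its rest frame. Then $\rho=\cos\theta$, $\Theta=0$, $\alpha_2=-\alpha_1$ and $k_j^2=-C=s\nu$. Equation~\eqref{master} gives $F_{+-}=0$ and
\begin{equation}
F_{++}=\int_0^\infty dt\,e^{-t}\left\langle\mu_0\exp\left[ts\left(x_1x_2-\tfrac14\delta_0\sin^2\theta\right)\right]\right\rangle ,
\label{rest}
\end{equation}
in agreement with Eq.~(49) of Ref.~\cite{CGS}. We prove in Appendix~\ref{app:mono} that, for $0<s<4$ and every $\theta$, this function increases strictly with $|b|$, and that
\begin{equation}
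F_0(s)\;\le\;F_{++}\;<\;H(s)=\frac{\tan\vartheta}{\vartheta}\,F_0(s).
\label{mono}
\end{equation}
Both bounds are optimal, being the values at $b=0$ and $|b|\to\infty$.

For arbitrary gluon momenta with $m_\perp<2$, and every $b$, Appendix~\ref{app:bound} proves
\begin{equation}
\max\big\{|F_{++}-F_0|,\ |F_{+-}|\big\}\;\le\;\frac32\,\frac{b^2\,m_\perp^4}{s\,(1-m_\perp^2/4)^5}.
\label{bound}
\end{equation}
This bound is not optimal, but it controls the sum of all orders in the field.

\subsection{Gluon fusion rates}
\label{sec:rates}

We now restore the masses $M_f$, with $f=u,d,s$, and take a common $G_{ps}$ as in Ref.~\cite{BM}. The flavor coefficients $c_f$ are $(1,-1,0)/\sqrt2$ for the pion, $(1,1,-2)/\sqrt6$ for $P_8$ and $(1,1,1)/\sqrt3$ for $P_0$. With a mixing angle $\theta_m$, the physical states are $\eta=P_8\cos\theta_m-P_0\sin\theta_m$ and $\eta'=P_8\sin\theta_m+P_0\cos\theta_m$. Flux and phase space cancel in the ratio of the unpolarized rates with and without field at given momenta,
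\begin{equation}
R=\frac{\sum_{\lambda_1\lambda_2}\big|\sum_fc_fF^f_{\lambda_1\lambda_2}/M_f\big|^2}{2\,\big|\sum_fc_fF_0^f/M_f\big|^2}
=1+2\Re\frac{\sum_fc_f\,b_f^2\,\mathcal P_e(\D)\,\Omega^f/M_f}{\sum_fc_fF_0^f/M_f}+O(B^4).
\label{R}
\end{equation}
Here $\mathcal P_e$ is $\mathcal P$ without the term $in\rho_B\rho_E$, which cancels between the helicities.

For the pion with $p_\perp=0$ and $\sqrt s<2M_u$, Eq.~\eqref{mono} bounds $R$ independently of $B$. The integral \eqref{rest} increases with both $s/M^2$ and $|b|$, so $F^u_{++}\ge F^d_{++}$ whenever $M_u<M_d$. It follows that
\begin{equation}
\frac{(1-M_u/M_d)\,F_0^u}{F_0^u-F_0^dM_u/M_d}\;\le\;\sqrt R\;\le\;
\frac{H^u-F_0^dM_u/M_d}{F_0^u-F_0^dM_u/M_d}.
\label{Rbound}
\end{equation}

\section{Numerical results}
\label{sec:numbers}

The numbers below are direct evaluations of the closed formulas above. We take set I of Ref.~\cite{BM}: $M_u=300$~MeV, $M_d=310$~MeV, $M_s=500$~MeV and $\theta_m=-20^\circ$. The field is $eB=0.1M_u^2$ unless stated otherwise. Masses and couplings are held fixed, and $s$ is treated as a free variable, as in that work.

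\subsection{Ratios for the pion}

The largest enhancement in Ref.~\cite{BM} occurs at $s=0.036$~GeV$^2$, with a marked momentum dependence for $p_T\lesssim0.3$~GeV, at $y=0.1$ and $0.3$. Their $p_T$ is the momentum along the field, and their rapidity $y$ corresponds to $p_\perp^2=(s+p_T^2)\sinh^2y$. In this window $p_\perp^2<0.0117$~GeV$^2$.

At this energy $F_0^u-F_0^dM_u/M_d=0.03568$. To order $B^2$, Eq.~\eqref{R} gives
\begin{equation}
R-1=\begin{cases}
0.0033+0.36\,p_\perp^2/{\rm GeV}^2, & \text{case (a)},\\[2pt]
0.0042+0.30\,p_\perp^2/{\rm GeV}^2, & \text{averaged over directions}.
\end{cases}
\end{equation}
Both are below one percent throughout the window. To all orders in $B$, the right-hand side of Eq.~\eqref{bound} is less than $0.0096$ for the $u$ quark and $0.0019$ for the $d$ quark. Each helicity amplitude therefore changes by less than $0.322$ times the vacuum amplitude. For all gluon directions in the window, including cases (a) and (b),
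\begin{equation}
0.45<R<1.9 .
\end{equation}

For $p_\perp=0$ and a field of any strength, Eq.~\eqref{Rbound} yields
\begin{equation}
0.93<R<2.4\quad(\sqrt s=m_{\pi^0}),\qquad\qquad
0.87<R<4.2\quad(s=0.036~{\rm GeV}^2).
\end{equation}

\subsection{Comparison with $\eta$ and $\eta'$}

For $p_\perp=0$, Eqs.~\eqref{rules} and \eqref{Pav} give $\mathcal P_{\rm av}(\D)\Omega=[(3\D-2)H+7\Omega+2]/9$. At $\sqrt s=0.135$, $0.548$ and $0.958$~GeV, respectively, the terms of order $B^2$ are
\begin{equation}
R_{\pi^0}-1\simeq2\times10^{-3},\qquad
R_{\eta}-1\simeq1\times10^{-2},\qquad
R_{\eta'}-1\simeq1\times10^{-3}.
\end{equation}
The last value lies above the light quark threshold and refers to the smoothed amplitude. With these parameters the $\eta$ responds more strongly than the pion. The reason is its proximity to $2M_u$, so this ordering depends on the constituent masses.

\section{Discussion and Conclusions}
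\label{sec:end}

We have obtained the helicity amplitudes for gluon fusion into a neutral pseudoscalar meson in closed form at weak field, at low energy and at infinite field, and we have bounded them at intermediate fields. The field does lift the cancellation between $u$ and $d$ quarks, as anticipated in Ref.~\cite{BM}. The effect, however, is of order $(q_u^2-q_d^2)B^2m_\perp^2/M^6$, to be compared with $(M_d-M_u)/M$, and it is small for soft pions.

Our conclusion differs from that of Ref.~\cite{BM} for two reasons. First, the linear term retained there must cancel between the two orientations of the loop, by Eq.~\eqref{even}. Second, the growth with inverse powers of $s$ reported there cannot come from the Feynman parameter integrals $\mathcal J_n^{(q)}$ of that work, which are regular at $s=0$. For example, $\mathcal J_0^{(1)}$ tends to $1/(6M^4)$ by its definition, while the closed form printed for it behaves as $-2/(sM^2)$. In addition, the Schwinger phases of a triangle add up to the flux through it~\cite{CGS}, and they have to be kept.

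A large effect requires momentum across the field. The term $\mathcal V\nu p_\perp^2$ in Eq.~\eqref{low} can be of order $b^4p_\perp^4/s$. It is the onset of the catalysis known for ultrarelativistic axions~\cite{MV,MPV}. Fast mesons crossing the field are thus the natural place to look for a signal.

These statements concern the one-loop triangle in a constant field, at zero temperature and density. We omitted gluon refraction, $\pi^0$--$\eta$ mixing, and $\pi^0$--$\gamma$ mixing~\cite{GNS}. Field-dependent masses and couplings can be inserted directly in our amplitudes. Their shifts are also even in $B$, but they enter at the same order as Eq.~\eqref{weak}. They may matter for the pion, whose rate is sensitive to the flavor dependence of $G_{ps}/M_f$. A prediction for heavy ion collisions would also need the time dependence of the field and the gluon distributions.

\appendix

\section{Kinematical variables}
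\label{app:kin}

Let $\Delta y$ and $\Delta\varphi$ be the differences between the rapidities of the gluons along the field and between their azimuths. Then
\begin{equation}
s=2k_1k_2(\cosh\Delta y-\cos\Delta\varphi),\quad
s\rho_B=2k_1k_2\sinh\Delta y,\quad
s|\rho_E|=2k_1k_2|\sin\Delta\varphi| ,
\end{equation}
and $m_\perp^2=Q+2k_1k_2\cosh\Delta y$. Together with $4C\le p_\perp^2$, these relations imply
\begin{equation}
C=\frac s4\left(|\rho|^2-1\right),\qquad i\kappa\rho=s\nu+C,\qquad
k_1+k_2\le m_\perp,\qquad |\rho|\le r\equiv\frac{m_\perp}{\sqrt s}.
\label{kin1}
\end{equation}
The case $k_1k_2=0$ follows by continuity.

From now on we use Euclidean components, $P_4=iE$, so that $P_1\cdot P_2=-s/2$. The polarizations are $(\epsilon,\bar\epsilon)$ for helicities $++$ and $(\epsilon,\epsilon)$ for $+-$, with $\epsilon^2=0$ and $\epsilon\cdot\bar\epsilon=1$. The bivector formed from $\epsilon$ and $\bar\epsilon$ is dual to that formed from $P_1$ and $P_2$. Fixing the constant in the rest frame gives $\epsilon\wedge\bar\epsilon=-i\rho_B$.

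The completeness relation for the basis $P_1,P_2,\epsilon,\bar\epsilon$ gives, for any two vectors,
\begin{equation}
(u\cdot u')_\perp=(u\wedge\epsilon)(u'\wedge\bar\epsilon)-\frac2s(u\wedge P_1)(u'\wedge P_2)+(u\leftrightarrow u').
\end{equation}
Applied to the basis vectors, it yields $C=2\Re(\alpha_1\bar\alpha_2)+2\kappa^2/s$ and
\begin{equation}
|\alpha_j|^2=\frac{k_j^2}{2},\qquad
(\epsilon\cdot P_1)_\perp=-i\bar\rho\,\alpha_1,\qquad
(\epsilon\cdot P_2)_\perp=-i\rho\,\alpha_2 .
\label{kin2}
\end{equation}
The planar identity $\kappa\,(\epsilon\wedge\bar\epsilon)=\alpha_1\bar\alpha_2-\bar\alpha_1\alpha_2$ supplies the imaginary part of $\alpha_1\bar\alpha_2$. With Eq.~\eqref{kin1},
\begin{equation}
\alpha_1\bar\alpha_2=-\frac{s\nu}{2},\qquad k_1k_2=s|\nu| .
\label{kin3}
\end{equation}

Finally, for each gluon let $f_{\mu\nu}=P_\mu\epsilon_\nu-P_\nu\epsilon_\mu$, $\bm h=(f_{23},f_{31},f_{12})$ and $\bm e=(f_{14},f_{24},f_{34})$. Helicity $\pm$ means $\bm e=\pm\bm h$. For $++$ the matrix product of the two tensors is $(f_1f_2)_{\mu\nu}=-P_{1\mu}P_{2\nu}+\frac s2\epsilon_\mu\bar\epsilon_\nu$. Its trace and its antisymmetric $12$ component give
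\begin{equation}
2\,\bm h_1\cdot\bm h_2=-\frac s2,\qquad 2i\,h_1\wedge h_2=-\frac s2\,\rho,
\qquad\text{while}\qquad h_1^zh_2^z=\alpha_1\bar\alpha_2 .
\label{kin4}
\end{equation}

\section{The quark loop}
\label{app:loop}

We use the worldline method~\cite{HS,RSS}, with the spin treated as a path-ordered matrix~\cite{Feynman}. The part of the Euclidean effective action linear in the meson field is
\begin{equation}
-iG_{ps}\int_0^\infty dt\,e^{-t}\,{\rm Tr}\left[\phi\,\gamma_5\,e^{t\slashed D^2}\right],\qquad
-\slashed D^2=(p-A)^2-\tfrac12\sigma_{\mu\nu}F_{\mu\nu},
\end{equation}
where the charges are absorbed in $A$ and $\sigma_{\mu\nu}=[\gamma_\mu,\gamma_\nu]/2i$. At second order in the gluon field the color trace is $\delta^{aa'}/2$, and the commutator term of the field strength drops out.

The trace is an integral over closed paths $X(\tau)$, with weight
$\exp[-\int d\tau(\dot X^2/4-\frac{ib}{2}X\wedge\dot X)]$ and normalization $(4\pi t)^{-2}z/\sinh z$. The flux term contains the Schwinger phases. The meson inserts $e^{iP_0\cdot X}$, with $P_0=-P_1-P_2$. Gluon $j$ inserts $i(\epsilon_j\cdot\dot X+\frac12\sigma\cdot f_j)e^{iP_j\cdot X}$.

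Let $J$ be the matrix with $uJu'=u\wedge u'$, and $\Pi$ the projector on the plane across the field. The correlator of the paths is $-\mathcal G$, where $(\frac12\partial_\tau^2+ibJ\partial_\tau)\mathcal G=\delta(\tau)-1/t$. With $v=1-2\tau/t$ and the functions \eqref{arc}, the periodic solution and its subtracted derivative are
\begin{equation}
\mathcal G=t\left[W+\delta\,\Pi-\frac{id}{2z}J\right],\qquad
\mathcal E\equiv\dot{\mathcal G}(\tau)-\dot{\mathcal G}(0)=v+d\,\Pi+\frac{i\hat\mu}{z}J,\qquad
\hat\mu=\mu-z\coth z .
\end{equation}
Here $\dot{\mathcal G}(0)$ is the mean of the two one-sided limits. One checks these expressions with
\begin{equation}
\partial_vW=-v/2,\qquad\partial_v\delta=-d/2,\qquad\partial_vd=\mu-1,\qquad
d=\delta=0\ \text{ at }\ v=\pm1 .
\label{der}
\end{equation}

For the ordering $\tau_1>\tau_2>\tau_0$ the arguments are $v_{12}=v_0$, $v_{01}=v_1$ and $v_{20}=v_2$, with $v_{ji}=-v_{ij}$. The other ordering reverses every $v$. In all expressions below this is equivalent to $z\to-z$.

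The plane waves give $e^\Phi$ with $\Phi=\sum_{i<j}P_i\mathcal G_{ij}P_j$. Since $W_1+W_2-W_0=2x_1x_2$ and $P_1\wedge P_2=P_2\wedge P_0=P_0\wedge P_1=\kappa$, this is Eq.~\eqref{Phi}. The second form of $\Theta$ follows from $\sum_av_a=1$ and $\sinh z-\sum_a\sinh zv_a=4\prod_a\sinh zx_a$.

On states with $\gamma_5=\pm1$, the matrix $\frac12\sigma\cdot f$ reduces to $\bm\sigma\cdot(\bm h\pm\bm e)$ and the background to $b\sigma_3$. Terms without a gluon spin matrix cancel between the two chiralities. One spin matrix gives $4e^z\sinh z$, where the superscript denotes the component along the field. Two spin matrices require
\begin{equation}
\tfrac12{\rm tr}\left[e^{z(1-x_0)\sigma_3}\,\bm\sigma\cdot\bm u\;e^{zx_0\sigma_3}\,\bm\sigma\cdot\bm u'\right]
=u^zu'^z\cosh z+(u\cdot u')_\perp\cosh zv_0+i\,u\wedge u'\sinh zv_0 .
\end{equation}
The amplitude is therefore $ig^2G_{ps}\delta^{aa'}(8\pi^2)^{-1}\int dt\,e^{-t}\av{\mathcal Ne^\Phi}$, with
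\begin{align}
\mathcal N={}&z\coth z\,(h_1^ze_2^z+e_1^zh_2^z)+\mu_0\,(h_1\cdot e_2+e_1\cdot h_2)_\perp
+izS_0\,(h_1\wedge e_2+e_1\wedge h_2)+e_2^zL_1+e_1^zL_2,\\
L_1={}&-iz\,\epsilon_1\cdot(\mathcal E_{12}P_2+\mathcal E_{10}P_0),\qquad
L_2=-iz\,\epsilon_2\cdot(\mathcal E_{21}P_1+\mathcal E_{20}P_0).
\end{align}
Using $\epsilon_j\cdot P_i=0$ and Eq.~\eqref{kin2}, we find
\begin{align}
L_1(\epsilon)&=\alpha_1(\hat\mu_1-z\bar\rho d_1)-\alpha_2\left[\mu_0-\mu_1+z\rho(d_0+d_1)\right],\nonumber\\
L_2(\bar\epsilon)&=\bar\alpha_2(\hat\mu_2-z\bar\rho d_2)-\bar\alpha_1\left[\mu_0-\mu_2+z\rho(d_0+d_2)\right],\\
L_2(\epsilon)&=\alpha_2(\hat\mu_2+z\rho d_2)-\alpha_1\left[\mu_0-\mu_2-z\bar\rho(d_0+d_2)\right].\nonumber
\end{align}
For $++$, Eq.~\eqref{kin4} turns the first three terms of $\mathcal N$ into $-\frac s2(\mu_0-2\nu\hat\mu_0+z\rho S_0)$, and $(e_1^z,e_2^z)=(\alpha_1,\bar\alpha_2)$. For $+-$ these three terms vanish, and $(e_1^z,e_2^z)=(\alpha_1,-\alpha_2)$. Writing $\mathcal N=-\frac s2N$ gives Eqs.~\eqref{T}, \eqref{Npp} and \eqref{Npm}.

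\section{Integrals}
\label{app:int}

The estimates that justify the expansions and limits in this Appendix are given in Appendix~\ref{app:conv}.

\subsection{Weak field}
\label{app:weak}

For small $z$,
\begin{equation}
\mu_a\simeq1+z^2\left(\tfrac13-2W_a\right),\quad
\delta_a\simeq-\tfrac13z^2W_a^2,\quad d_a=O(z^2),\quad
\Theta\simeq-tzs\rho_E\,x_0x_1x_2 .
\end{equation}
We symmetrize in $x_1\leftrightarrow x_2$ and use $W_1^2+W_2^2-W_0^2=2x_1x_2(x_0v_0+x_1x_2)$. The second-order term of $N_{++}e^\Phi$ is then $z^2e^{tsx_1x_2}$ times
\begin{align}
&\tfrac13-2W_0+\left(2\nu-\frac Qs\right)(W_0-2x_1x_2)
-\frac{t^2}{2}s^2\rho_E^2(x_0x_1x_2)^2\nonumber\\
&\qquad+t\left[\frac Q6W_0^2+\frac{p_\perp^2}{3}x_1x_2(x_0v_0+x_1x_2)-is\rho\rho_E\,x_0v_0x_1x_2\right].
\end{align}
For $N_{+-}e^\Phi$ the corresponding factor is $-\frac2s(\alpha_1^2-\alpha_2^2)(W_0-2x_1x_2)$.

Expand in $s$ at fixed $\rho$, $Q/s$ and $p_\perp^2/s$. A term with an explicit factor $t^j$ contributes to $s^n$ with the weight $(n+2)!/(n-j)!$. Define $\av{f}_n=\av{(x_1x_2)^nf}$ and $w_n=\omega_n/[(n+1)(n+2)]$. From $\av{x_0^k}_n=2(n!)^2k!/(2n+k+2)!$ we get
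\begin{align}
\av{\tfrac13-2W_0}_n&=\tfrac13n(2n+1)w_n,&
\av{W_0-2x_1x_2}_n&=-n(n+1)w_n,&
\av{x_0v_0}_n&=nw_n,\nonumber\\
\av{x_1x_2}_n&=\tfrac12(n+1)^2w_n,&
\av{W_0^2}_{n-1}&=\tfrac2n(2n+1)w_n,&
\av{x_0^2}_n&=w_n .
\end{align}
The $n=0$ coefficient vanishes. For $n\ge1$, the coefficient of $b^2s^n$ in $F_{++}$ is $\omega_n$ times
\begin{equation}
\frac{n(2n+1)}3+n(n+1)\left(\frac Qs-2\nu\right)+\frac{2n+1}{3}\frac Qs
+\frac{n(n^2+4n+1)}{6}\frac{p_\perp^2}{s}-in^2\rho\rho_E-\frac{n(n-1)}2\rho_E^2 .
\end{equation}
By Eq.~\eqref{kin1}, $Q/s=p_\perp^2/s+(1-|\rho|^2)/2$ and $Q/s-2\nu=p_\perp^2/s+i\rho\rho_E$. Substitution gives $\mathcal P(n)$. The second moment in the list gives $F_{+-}$.

To sum the series, note that $H=\sum_{n\ge0}(n!)^2s^n/(2n+1)!$, so that $(2\D+3)(\Omega+\frac13)=H$. This equation reads $\partial_\vartheta[(\Omega+\frac13)\sin^3\vartheta]=\vartheta\sin\vartheta$, and it integrates to Eq.~\eqref{Omega}.

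\subsection{Low energy}
\label{app:low}

We need $\av{N}$ and $\av{N\Phi}$. The bracket is an average over two independent points on a circle. The three signed variables $v_{12},v_{01},v_{20}$ are therefore uniform on $[-1,1]$ and pairwise independent. Both $N$ and $\Phi$ are sums of functions of a single arc, so only correlations within one arc survive.

On one arc $\av\mu=1$ and $\av W=1/6$. In particular, $\av{N_{++}}=1$ and $\av{N_{+-}}=0$. Integration by parts with Eq.~\eqref{der} gives
\begin{align}
\av\delta=\av{(\mu-1)W}=\tfrac12\av{vd}&\equiv U=\frac{z\coth z-1}{2z^2}-\frac16,\\
\av{(\mu-1)\delta}=\tfrac12\av{d^2}&\equiv V=\frac16+\frac1{z^2}-\frac{3\coth z}{4z}-\frac1{4\sinh^2z}=\frac z2\frac{dU}{dz}-U .
\end{align}
Write $N=\sum_a(\ell_a\mu_a+zj_ad_a)$, with an extra term $z\rho v_0$ for $++$. Then
\begin{equation}
\frac{\av{N\Phi}}{t}=\av N\left[\frac s{12}-U(Q+C)\right]+\frac s2(\ell_1+\ell_2-\ell_0)\,U+Z\,V ,
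\end{equation}
with an extra term $-i\kappa\rho\,U$ for $++$, where
\begin{equation}
Z=C\ell_0-(k_1^2+C)\ell_1-(k_2^2+C)\ell_2-i\kappa\sum_aj_a .
\end{equation}
For $++$ the coefficients are
\[
(\ell_0,\ell_1,\ell_2)=\Big(1-2\nu+\frac Qs,\ \nu-\frac{k_2^2}{s},\ \nu-\frac{k_1^2}{s}\Big),\qquad
\sum_aj_a=\rho\Big(1+\frac{2Q}{s}\Big)-2\nu\bar\rho .
\]
For $+-$, in units of $-2/s$, they are
\[
(\ell_0,\ell_1,\ell_2)=(\alpha_1+\alpha_2)\,(\alpha_2-\alpha_1,\ -\alpha_2,\ \alpha_1),\qquad
\sum_aj_a=\rho\alpha_2(2\alpha_2+\alpha_1)+\bar\rho\alpha_1(2\alpha_1+\alpha_2).
\]
Equations~\eqref{kin1}--\eqref{kin3} reduce $Z$ to $-\nu(s+3p_\perp^2)$ in the first case. In the second they reduce it to $\alpha_1\alpha_2(k_2^2-k_1^2)$, in the same units. This proves Eq.~\eqref{low}, with $\mathcal U=-\int dt\,te^{-t}U$ and $\mathcal V=\int dt\,te^{-t}V$. Equation~\eqref{UV} follows from
\begin{equation}
\int_0^\infty dz\,e^{-2\xi z}\left(\coth z-\frac1z\right)=\ln\xi-\psi(\xi)-\frac1{2\xi}.
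\end{equation}

\subsection{Strong field}
\label{app:strong}

As $|b|\to\infty$, the exponent tends uniformly to
\begin{equation}
\Phi_\parallel=t(1-\Delta),\qquad \Delta=1-x_1x_2m_\perp^2-x_0x_1k_1^2-x_0x_2k_2^2 .
\label{Delta}
\end{equation}
The function $\mu_a$ is a probability density in $x_a$, and half of its weight concentrates at each endpoint. The endpoint $x_a=1$ is a corner of the integration region and does not contribute. A term $\mu_a$ thus gives the integral of $1/\Delta$ along the side $x_a=0$, which is $H_a$.

The terms of $N$ that are odd in $z$ multiply $i\sin\Theta$. In the interior $S_a\to0$, $d_a\to-v_a$ and $z\sin\Theta\to t\kappa/2$, and these quantities are bounded uniformly in $b$. Dominated convergence gives Eq.~\eqref{strong}, with $I_a=\av{x_a/\Delta^2}$.

Finally, we have the identity
\begin{equation}
\partial_{x_1}\frac{x_1}{\Delta}+\partial_{x_2}\frac{x_2}{\Delta}=\frac{2-x_1k_1^2-x_2k_2^2}{\Delta^2}.
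\end{equation}
Its integral over the triangle is the first of Eqs.~\eqref{system}. The other two follow by permuting the arcs.

\section{Inequalities}
\label{app:ineq}

\subsection{Elementary estimates and convergence}
\label{app:conv}

The product formula
\begin{equation}
\frac Sv=\prod_{n\ge1}\frac{\pi^2n^2+z^2v^2}{\pi^2n^2+z^2}
\end{equation}
shows that $S/v$ is positive, decreases with $|z|$, and lies between $1-z^2(1-v^2)/6$ and $1$. By Eq.~\eqref{der}, $-\delta$ increases with $|z|$, and
\begin{equation}
|d|\le|v|,\qquad 0\le-\delta\le\frac{z^2W^2}{3},\qquad
|\mu_a-\mu_{a'}|\le\frac{z^2}2,\qquad|\mu-1|\le\frac{z^2}3 .
\label{est1}
\end{equation}
The last two use $z\coth z-\mu=2z^2(W+\delta)$ and $z/\sinh z\le\mu\le z\coth z$.

For the phase we have
\begin{equation}
|\Theta|\le2t|\kappa|\,\min\left\{|z|x_0x_1x_2,\ \frac19,\ \frac1{4|z|}\right\}.
\label{est2}
\end{equation}
The first entry holds because $\ln(\sinh z/z)$ is convex and vanishes at $z=0$, and is therefore superadditive for $z>0$. For the others, put $y_a=\tanh|z|x_a\le1$. Then
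\[
\frac{\prod_a\sinh|z|x_a}{\sinh|z|}=\frac{y_0y_1y_2}{y_0+y_1+y_2+y_0y_1y_2}.
\]
This is at most $1/4$. By the inequality of the means, it is also at most $\frac13(y_0y_1y_2)^{1/3}\le|z|/9$.

Next, expand the path in Fourier modes, and let $\bm j_n=\sum_{i=0}^2\bm k_ie^{-2\pi in\tau_i/t}$ with $\bm k_0=-\bm k_1-\bm k_2$. This gives
\begin{equation}
\Phi=\Phi_\parallel-\frac14\sum_{n\ne0}\bm j_n^\dagger\left[\frac{\pi^2n^2}{t}+\pi nbJ\right]^{-1}\bm j_n .
\label{modes}
\end{equation}
For real $t$, the real part of the second term is $-\frac t4\sum_n|\bm j_n|^2/(\pi^2n^2+z^2)$, which increases with $|z|$.

Since $k_1+k_2\le m_\perp$, the quantity $\Phi_\parallel/t$ does not exceed the variance of a variable that takes the values $0,k_1,m_\perp$ with probabilities $x_1,x_0,x_2$. That variance is at most $m_\perp^2/4$. Hence
\begin{equation}
0\le\Phi_0\equiv tsx_1x_2\le\Re\Phi\le\Phi_\parallel\le tm_\perp^2/4 .
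\label{est3}
\end{equation}
This proves the convergence of Eq.~\eqref{master} for $m_\perp<2$. Derivatives with respect to $b$ only bring in factors that are polynomially bounded in $t$, so the weak-field series is asymptotic.

Equations~\eqref{est2} and \eqref{est3} bound $\Phi$ and $z\Theta$ by constants times $tm_\perp^2$, and $\av{\mu_a}=1$. The remainder in Eq.~\eqref{low} is therefore uniform in $b$. Moreover, $t(W+\delta)\le1/(2|b|)$ and $|\Theta|\le|\kappa|/(2|b|)$, so $\Phi-\Phi_\parallel=O(1/b)$ uniformly.

For $m_\perp\ge2$, give the quark a width by replacing $e^{-t}$ with $e^{-(1-i\Gamma)t}$, where $\Gamma>0$. Since $J$ is anti-Hermitian, Eq.~\eqref{modes} gives $\Re\Phi\le m_\perp^2\Re t/4$ whenever $\Re t>0$. The integral then converges on a ray with $\arg t$ slightly below $\pi/2$, and it is smooth in $b$. Its Taylor coefficients are analytic continuations of those found below threshold. Equation~\eqref{weak} is their limit as $\Gamma\to0$, for $s\neq4$.

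\subsection{Motion along the field}
\label{app:mono}

In Eq.~\eqref{rest} put $w=x_0$, $\zeta=|x_1-x_2|$, $c=ts/4$ and $\chi=-\delta_0\sin^2\theta$. Both $\mu_0$ and $\chi$ are symmetric under $w\to1-w$. The bracket becomes
\begin{equation}
\int_0^{1/2}dw\,2\mu_0\,\Psi,\qquad\Psi=Y(1-w)+Y(w),\qquad
Y(u)=e^{c\chi}\int_0^ud\zeta\,e^{c(u^2-\zeta^2)} .
\end{equation}
On this interval $0\le\partial_w\chi=-d_0\sin^2\theta\le1-2w$. The endpoint terms cancel in the derivative of $\Psi$, so for $w<1/2$
\begin{equation}
\partial_w\Psi=c\left[(\partial_w\chi-2+2w)\,Y(1-w)+(\partial_w\chi+2w)\,Y(w)\right]
\le c\left[Y(w)-Y(1-w)\right]<0 .
\end{equation}
Since $2\mu_0=-\partial_wS_0$, the bracket equals
\begin{equation}
\Psi(0)+\int_0^{1/2}dw\,S_0\,\partial_w\Psi .
\label{parts}
\end{equation}

Now increase $|z|$ in two steps. First change $\mu_0$ with $\Psi$ held fixed. This lowers $S_0$, and so raises Eq.~\eqref{parts} strictly. Then change $\Psi$. This does not lower the bracket, because $\chi$ does not decrease and $\mu_0>0$. Hence $F_{++}$ is strictly increasing in $|b|$.

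By Eq.~\eqref{parts}, the bracket is smaller than $\Psi(0)=\int_0^1d\zeta\,e^{c(1-\zeta^2)}$, and it tends to this value as $|z|\to\infty$. The $t$ integral of $e^{-t}\Psi(0)$ is $H(s)$. This proves Eq.~\eqref{mono}.

\subsection{General momenta}
\label{app:bound}

Split $N_{++}=N_e+N_o$ into parts even and odd in $z$. Equations~\eqref{kin1}, \eqref{kin3} and \eqref{est1} give
\begin{equation}
|N_e-1|\le\frac{z^2}3+\frac{z^2(k_1+k_2)^2}{2s}\le\frac56z^2r^2,\qquad
|N_o|\le|z|r\left[1+\frac{2(Q+k_1k_2)}{s}\right]\le3|z|r^3 .
\end{equation}
Since $\av{N_e}=1$, we can write
\begin{equation}
\av{N_{++}e^\Phi}-\av{e^{\Phi_0}}=\av{(N_e-1)(\Re e^\Phi-1)}+\av{\Re e^\Phi-e^{\Phi_0}}+i\av{N_o\Im e^\Phi}.
\end{equation}
We bound the three terms in units of $e^{tm_\perp^2/4}$, using Eqs.~\eqref{est2} and \eqref{est3} and $|\kappa|\le\min\{m_\perp^2/4,\ sr/2\}$.

For the first term, $\av{|\Phi|}\le t(m_\perp^2+Q)/12+tm_\perp^2/18\le\frac29tm_\perp^2$. The term is thus at most $\frac5{27}tz^2r^2m_\perp^2$.

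The second term is at most $\av{\Re\Phi-\Phi_0}+\av{\Theta^2}/2$. Here $\av{\Re\Phi-\Phi_0}=-tU(Q+C)\le tz^2m_\perp^2/90$. Also $\av{\Theta^2}/2\le t^2z^2m_\perp^4/20160$, because $\av{(x_0x_1x_2)^2}=1/2520$.

The third term is at most $\av{|N_o\Theta|}\le tz^2r^2m_\perp^2/20$, because $\av{x_0x_1x_2}=1/60$.

Integrating over $t$, with $\Lambda=1-m_\perp^2/4$, $r\geq1$ and $m_\perp^2<4$, we obtain
\begin{equation}
|F_{++}-F_0|\le b^2r^2m_\perp^2\left[\frac{6}{\Lambda^4}\left(\frac5{27}+\frac1{90}+\frac1{20}\right)+\frac{1}{210\,\Lambda^5}\right]
\le\frac32\,\frac{b^2r^2m_\perp^2}{\Lambda^5}.
\end{equation}
For $N_{+-}$ one has $\av{N_e}=0$, $|N_e|\le z^2r^2/2$ and $|N_o|\le2|z|r^3$. Only the first and third terms occur, with smaller constants. This completes the proof of Eq.~\eqref{bound}.

\begin{thebibliography}{99}
\bibitem{KMW} D.~E. Kharzeev, L.~D. McLerran and H.~J. Warringa, Nucl. Phys. A \textbf{803}, 227 (2008).
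\bibitem{Skokov} V.~Skokov, A.~Yu. Illarionov and V.~Toneev, Int. J. Mod. Phys. A \textbf{24}, 5925 (2009).
\bibitem{Review} P.~Adhikari \emph{et al.}, arXiv:2412.18632.
\bibitem{Ayala} A.~Ayala, S.~Bernal-Langarica, J.~J. Medina-Serna and A.~J. Mizher, arXiv:2608.21600.
\bibitem{GTW} D.~J. Gross, S.~B. Treiman and F.~Wilczek, Phys. Rev. D \textbf{19}, 2188 (1979).
\bibitem{BM} F.~L. Braghin and E.~Mu\~noz, arXiv:2610.41020.
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. Lett. \textbf{105}, 261601 (2010).
\bibitem{HS} M.~Haack and M.~G. Schmidt, arXiv:hep-th/9806138.
\bibitem{MV} N.~V. Mikheev and L.~A. Vassilevskaya, arXiv:hep-ph/9702284.
\bibitem{MPV} N.~V. Mikheev, A.~Ya. Parkhomenko and L.~A. Vassilevskaya, arXiv:hep-ph/9903415.
\bibitem{CGS} M.~Coppola, D.~Gomez Dumm and N.~N. Scoccola, arXiv:2507.13560.
\bibitem{CT} C.~Corian\`o and L.~Torcellini, arXiv:2612.35035.
\bibitem{BK} T.~Brauner and S.~V. Kadam, arXiv:1706.04514.
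\bibitem{AT} P.~Adhikari and B.~C. Tiburzi, arXiv:2406.00818.
\bibitem{Furry} W.~H. Furry, Phys. Rev. \textbf{51}, 125 (1937).
\bibitem{Schwinger} J.~Schwinger, Phys. Rev. \textbf{82}, 664 (1951).
\bibitem{GNS} D.~Gomez Dumm, S.~Noguera and N.~N. Scoccola, arXiv:2606.18507.
\bibitem{RSS} M.~Reuter, M.~G. Schmidt and C.~Schubert, Ann. Phys. (N.Y.) \textbf{259}, 313 (1997).
\bibitem{Feynman} R.~P. Feynman, Phys. Rev. \textbf{84}, 108 (1951).
\end{thebibliography}

\end{document}
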